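\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LLY}{\mathrm{LLY}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\operatorname{def}}
\let\le\leqslant
\let\ge\geqslant

\title[Positive Lin--Lu--Yau curvature and triangle-free graphs]{Positive Lin--Lu--Yau curvature,\\ triangle-free graphs, and exponential order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gamlath, Liu, Lu and Yuan conjectured that a connected graph with maximum degree $\Delta$ and positive Lin--Lu--Yau curvature has at most $C^\Delta$ vertices, where $C$ is an absolute constant. The recent polynomial growth theorem of Bai, Cheng and Hua gives the weaker bound $\Delta^{O(\Delta)}$.

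We prove the conjecture for all triangle-free graphs, with no regularity assumption. This class contains the conjectured extremal graphs, and the bound is best possible up to the value of $C$. More generally, we show that in every finite connected graph with more than $C^\Delta$ vertices, a proportion at least $C^{-\Delta}$ of the vertices lie in a triangle or on an edge of nonpositive curvature. The conjecture remains open for graphs with triangles.
\end{abstract}

\maketitle

\section{Introduction}

A positive lower bound on the Ricci curvature of a complete Riemannian manifold limits its size in two ways: the theorem of Bonnet and Myers bounds its diameter, and the theorem of Bishop bounds its volume. Ollivier \cite{Ollivier} used optimal transport to define Ricci curvature for Markov chains, and Lin, Lu and Yau \cite{LLY} adapted his definition to graphs. In this setting the degree plays the role of the dimension. There is also a phenomenon with no smooth counterpart. The curvature of an edge is a rational number whose denominator divides the product of the degrees of its ends, so that positive curvature automatically means curvature at least $1/\Delta^2$, where $\Delta$ is the maximum degree. The diameter is then at most $2\Delta^2$, and the order is at most $\Delta^{O(\Delta^2)}$.

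This observation underlies several recent finiteness theorems. Lu and Wang \cite{LuWang} bounded the maximum degree, and thereby the order, of positively curved planar graphs of minimum degree at least $3$. Esperet and Semaan \cite{ES} did the same for $K_{s,t}$-minor-free graphs of minimum degree at least $s$. See \cite{BLS,Song,Lu} for related results. Behind all of them lies a basic question: how large can a positively curved graph of maximum degree $\Delta$ be? Gamlath, Liu, Lu and Yuan proposed the following answer.

\begin{conjecture}[{\cite[Conjecture 2]{GLLY}}]\label{conj}
There is a constant $C$ such that every connected graph with maximum degree $\Delta$ and positive Lin--Lu--Yau curvature has at most $C^\Delta$ vertices.
\end{conjecture}

They also conjectured that $C=\sqrt5$ works, which would be attained by the Cartesian powers of the $5$-cycle. The two closest earlier results are the following.

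\begin{theorem}[\cite{GLLY}]\label{thm:GLLY}
A connected graph with no cycle of length $3$ or $5$, and with Lin--Lu--Yau curvature at least $\kappa>0$, has at most $2^{2/\kappa}$ vertices.
\end{theorem}

\begin{theorem}[\cite{BCH}]\label{thm:BCH}
In a connected graph with maximum degree at most $\Delta\ge2$ and nonnegative Lin--Lu--Yau curvature, a ball of radius $\rho\ge1$ has at most $(\Delta+1)\bigl(1+2^\Delta\binom{3\rho+b-1}{b}\bigr)$ vertices, where $b=\lfloor3\Delta/2\rfloor-2$.
\end{theorem}

Both theorems give an exponential bound when the curvature is $\Omega(1/\Delta)$, as it is in positively curved regular graphs. The difficulty of Conjecture \ref{conj} is thus in irregular graphs, where the curvature can be much smaller. For instance, $K_{\Delta-1,\Delta-1}$ with one pendant vertex added is positively curved, and has edges of curvature $2/(\Delta(\Delta-1))$. In general, Theorem \ref{thm:GLLY} only gives $2^{O(\Delta^2)}$, and Theorem \ref{thm:BCH} with $\rho=2\Delta^2$ gives $\Delta^{O(\Delta)}$. To our knowledge, no bound of smaller order than the latter was known even for bipartite graphs.

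\medskip

Our main result settles Conjecture \ref{conj} for triangle-free graphs.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that every connected triangle-free graph with maximum degree $\Delta$ and positive Lin--Lu--Yau curvature has at most $C^\Delta$ vertices.
\end{theorem}

Hypercubes and powers of the $5$-cycle are triangle-free and positively curved, so the largest order of such a graph is $2^{\Theta(\Delta)}$. Strict positivity is essential, as long cycles have curvature zero. The proof tolerates exceptional edges, and gives the following statement about arbitrary graphs.

\begin{theorem}\label{thm:robust}
There is a constant $C$ with the following property. Let $G$ be a connected graph with maximum degree $\Delta$, and let $X$ be the set of vertices which lie in a triangle or on an edge of nonpositive Lin--Lu--Yau curvature. Then $|V(G)|\le C^\Delta\max\{1,|X|\}$.
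\end{theorem}

We do not prove Conjecture \ref{conj} in full, and our constant is much larger than $\sqrt5$.

\medskip

The proof uses the arithmetic of the degrees. We describe a vertex $z$ by walking towards it while maintaining a prediction of the set of neighbours which are closer to $z$. The prediction makes $O(\Delta)$ errors in total, and locating each error separately is what costs the factor $\log\Delta$ in the exponent. We show that across an edge $xy$ of very small curvature, the errors can be described with a bounded number of bits each, unless $d(x)/d(y)$ is very close to a fraction with small numerator and denominator. In the exceptional case, a certain monotone quantity must be close to a rational number with small denominator, and this can happen only rarely.

\subsection*{Related work}
The idea of counting vertices by means of a Laplacian which is monotone along geodesics is due to Bai, Cheng and Hua \cite{BCH}. See also Ding, Liu and Zhou \cite{DLZ}. Our Lemma \ref{lem:monotone} is a variant of the test function arguments of \cite{GLLY,BCH}, and we claim no novelty for it. The summation in Lemma \ref{lem:core} follows Zhao \cite[Lemma 3.1]{Zhao}, who used it to find the sharp exponent of polynomial growth. Other volume estimates for graphs with no or few triangles appear in \cite{Sharp,BC}. The new ingredients are Lemmas \ref{lem:count} and \ref{lem:resonance}, and the nested cones and encoding of Section \ref{sec:main}.

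\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:LLY} recalls the definition of the curvature. Section \ref{sec:lemmas} contains four lemmas. Theorems \ref{thm:main} and \ref{thm:robust} are proved in Section \ref{sec:main}.

\section{Graph-theoretic preliminaries}\label{sec:prelim}

From now on, $G$ is a simple connected graph with at least two vertices and with maximum degree at most $\Delta$, where $\Delta\ge2$ is an integer. Logarithms are natural, and all constants implicit in $O(\cdot)$ are absolute.

\subsection{Basic notation}

We write $N(x)$ for the neighbourhood of a vertex $x$, $d(x)$ for its degree, and $\dist$ for the distance in $G$. We set
\[
\mu_x:=\Delta/d(x)\ge1.
\]
The set of vertices lying on a shortest path between $r$ and $z$ is denoted by $I(r,z)$. The \emph{parents} and the \emph{children} of $x$ with respect to $r$ are the elements of $N_r^-(x)$ and $N_r^+(x)$ respectively, where
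\[
N_r^\pm(x):=\{y\in N(x):\dist(r,y)=\dist(r,x)\pm1\}.
\]

If $q$ is an integer and $k,R$ are real numbers with $0\le q\le R$ and $0<k\le R$, then
\begin{equation}\label{eq:binom}
\sum_{0\le j\le k}\binom qj\le\Bigl(\frac Rk\Bigr)^k\Bigl(1+\frac kR\Bigr)^q\le\Bigl(\frac{eR}k\Bigr)^k.
\end{equation}

\subsection{Cones}

A \emph{cone} is a pair $K=(r,S)$ with $r\in S\subseteq V(G)$ such that $I(r,z)\subseteq S$ for every $z\in S$. An \emph{arc} of $K$ is a pair $(x,y)$ of vertices of $S$ with $y\in N_r^+(x)$. Every vertex of $S$ can be reached from $r$ along arcs. For $x\in S$, we set
\[
\Gamma_K(x):=N_r^+(x)\cap S,\qquad c_K(x):=\mu_x|\Gamma_K(x)|,\qquad a_K(x):=\mu_x|N_r^-(x)|.
\]
The \emph{core} of $K$ is the set $S^+:=\{x\in S:c_K(x)>a_K(x)\}$.

\section{Lin--Lu--Yau curvature}\label{sec:LLY}

For $p\in[0,1)$, let $\nu_x^p$ be the probability measure which gives mass $p$ to $x$ and mass $(1-p)/d(x)$ to each neighbour of $x$. Let $W_1$ denote the transportation distance with cost $\dist$.

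\begin{definition}[\cite{LLY}]
The Lin--Lu--Yau curvature, or LLY curvature, of an edge $xy$ is
\[
\kappa_{\LLY}(x,y):=\lim_{p\to1^-}\frac{1-W_1(\nu_x^p,\nu_y^p)}{1-p}.
\]
The graph $G$ has positive LLY curvature if all its edges do.
\end{definition}

We only use the curvature through the following formula of M\"unch and Wojciechowski, in which $\mathcal Lf(x):=\frac1{d(x)}\sum_{y\in N(x)}(f(y)-f(x))$.

\begin{theorem}[\cite{MW}]\label{thm:MW}
For every edge $xy$, the curvature $\kappa_{\LLY}(x,y)$ is the infimum of $\mathcal Lf(x)-\mathcal Lf(y)$ over all $1$-Lipschitz functions $f\colon V(G)\to\mathbb R$ with $f(y)-f(x)=1$.
\end{theorem}

A function on a subset of $V(G)$ which is $1$-Lipschitz for $\dist$ extends to a $1$-Lipschitz function on $V(G)$, so it suffices to define test functions on $N(x)\cup N(y)$.

We call an edge \emph{good} if it lies in no triangle and has positive LLY curvature. A cone is \emph{good} if $xy$ is a good edge for each of its arcs $(x,y)$.

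\section{Some preliminary results}\label{sec:lemmas}

\subsection{A monotone quantity}

For vertices $r,x$ and a set $P\subseteq N_r^+(x)$, let
\[
h_r(x,P):=\mu_x\bigl(|P|-|N_r^-(x)|\bigr)\in[-\Delta,\Delta].
\]
Given adjacent vertices $x,y$, we say that a pair $(P,Q)$ is \emph{$r$-admissible} on $(x,y)$ if
\[
y\in P\subseteq N_r^+(x),\qquad Q\subseteq N_r^+(y),\qquad N(q)\cap N(x)\subseteq P\ \text{ for all }q\in Q.
\]
Its \emph{defect} is $\df_r(P,Q):=h_r(x,P)-h_r(y,Q)$. The next lemma is the only place where the curvature and the absence of triangles are used.

\begin{lemma}\label{lem:monotone}
If $xy$ is a good edge and $(P,Q)$ is $r$-admissible on $(x,y)$, then $\df_r(P,Q)\ge1/\Delta$ and $|Q|\le\mu_x|P|+1$.
\end{lemma}

\begin{proof}
The sets $N(x)$ and $N(y)$ are disjoint. On $N(x)$, let $f$ be $-1$ on $N_r^-(x)$, $1$ on $P$, and $0$ elsewhere. On $N(y)$, let $f$ be $0$ on $N_r^-(y)$, $2$ on $Q$, and $1$ elsewhere. In particular $f(x)=0$ and $f(y)=1$.

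Put $s=\dist(r,x)$. The vertices of value $-1$ are at distance $s-1$ from $r$, those of value $1$ are at distance at least $s+1$, and those of value $2$ are at distance $s+2$. A vertex of value $0$ is either at distance $s$ from $r$ or belongs to $N(x)\setminus P$, and in both cases it has no neighbour in $Q$. So $f$ is $1$-Lipschitz, and Theorem \ref{thm:MW} gives
\[
\df_r(P,Q)=\Delta\cdot\bigl(\mathcal Lf(x)-\mathcal Lf(y)\bigr)>0.
\]
The defect is an integer multiple of $\Delta/(d(x)d(y))$, so it is at least $1/\Delta$.

Since $x\notin Q$ and $xy$ lies in no triangle, the pair $(P,Q)$ is also $x$-admissible. The first part then gives $\mu_y(|Q|-1)<\mu_x|P|$, which implies the second inequality.
\end{proof}

If $(x,y)$ is an arc of a cone $K=(r,S)$, then $(\Gamma_K(x),\Gamma_K(y))$ is $r$-admissible on $(x,y)$. Indeed, a common neighbour of $x$ and of $q\in\Gamma_K(y)$ is a child of $x$ and belongs to $I(r,q)$. Hence $c_K-a_K$ strictly decreases along the arcs of a good cone $K$.

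\begin{lemma}\label{lem:core}
Let $K=(r,S)$ be a good cone. Then every vertex of $S$ is at distance at most $2\Delta^2$ from $r$, we have $I(r,z)\subseteq S^+$ for every $z\in S^+$, and $|S|\le1+2\Delta^3|S^+|$.
\end{lemma}

\begin{proof}
The function $c_K-a_K$ takes its values in $[-\Delta,\Delta]$ and drops by at least $1/\Delta$ along each arc. This gives the first two assertions. The number of arcs from distance $i$ to distance $i+1$ from $r$ is
\[
\sum_{x\in S,\ \dist(r,x)\le i}\bigl(|\Gamma_K(x)|-|N_r^-(x)|\bigr)\le\Delta|S^+|,
\]
since all earlier arcs cancel in the sum. So $S$ has at most $\Delta|S^+|$ vertices at each positive distance from $r$.
\end{proof}

\subsection{Counting pairs of small defect}

For an edge $xy$ and an integer $m\ge1$, let
\[
\theta_m=\theta_m(x,y):=\min\bigl\{|i\mu_x-j\mu_y|:\ i,j\in\{0,\ldots,m\},\ (i,j)\ne(0,0)\bigr\}.
\]
This number is small when the ratio of the two degrees is close to a fraction with small numerator and denominator. When it is not small, admissible pairs of small defect are scarce.

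\begin{lemma}\label{lem:count}
Let $xy$ be a good edge, let $(P,Q)$ be $r$-admissible on $(x,y)$, and let $M,m\ge1$ be integers. Let $\mathcal F(M,m)$ be the set of $r$-admissible pairs $(A,A')$ on $(x,y)$ such that $A\subseteq P$, $A'\subseteq Q$,
\[
|P\setminus A|+|Q\setminus A'|\le M\qquad\text{and}\qquad\df_r(A,A')+\df_r(P,Q)\le M\theta_m/m.
\]
Then
\[
|\mathcal F(M,m)|\le2^{5M}\sum_{0\le j\le10M/m}\binom{|P|+|Q|}j.
\]
Moreover, if $\mathcal F(M,m)$ contains a pair other than $(P,Q)$, then $m\le10M$.
\end{lemma}

\begin{proof}
Defects are positive, so we may assume that $\theta:=\theta_m>0$. Give mass $\mu_y$ to each vertex of $Q$, mass $\mu_x$ to each vertex of $P\setminus\{y\}$, and mass $\df_r(\{y\},\varnothing)>0$ to $y$. For every $r$-admissible pair $(A,A')$ with $A\subseteq P$ and $A'\subseteq Q$, we then have
\begin{equation}\label{eq:mass}
\operatorname{mass}(A)-\operatorname{mass}(A')=\df_r(A,A')>0.
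\end{equation}
This applies in particular when $A'$ is any nonempty subset of $Q$ and $A$ is the set of its neighbours in $P$. By the max-flow min-cut theorem, we can send all the mass of $Q$ to $P$ along edges of $G$, in such a way that no vertex of $P$ receives more than its own mass. For each $p\in P$, put the mass which $p$ has not received on the edge $px$. We obtain nonnegative weights on the edges between $P$ and $Q\cup\{x\}$, such that the total weight at each vertex of $P\cup Q$ is its mass. Among all such weightings, choose one with minimal support. The support is a forest $T$, because on a cycle we could alternately raise and lower the weights until one of them vanishes.

For $Y\subseteq P\cup Q$, let $\partial Y$ be the total weight of the edges with exactly one end in $Y$. If $Y$ avoids $y$, and has $i$ vertices in $P$ and $j$ vertices in $Q$, then $\partial Y\ge|i\mu_x-j\mu_y|$. Hence
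\begin{equation}\label{eq:small}
\partial Y\ge\theta\qquad\text{whenever }y\notin Y\text{ and }1\le|Y|\le m.
\end{equation}

Let $(A,A')\in\mathcal F(M,m)$ and put $B:=(P\setminus A)\cup(Q\setminus A')$. This set determines $(A,A')$ and avoids $y$. Every edge of $T$ with an end in $A'$ has its other end in $A$, so \eqref{eq:mass} gives $\partial(A\cup A')=\df_r(A,A')$. In the same way $\partial(P\cup Q)=\df_r(P,Q)$. Consequently $\partial B\le M\theta/m$.

Call an edge of $T$ \emph{heavy} if its weight is at least $\theta/4$. Call \emph{blocks} the components of the graph formed by $B$ and the heavy edges inside $B$, and let $k$ be their number. At most $M/m$ blocks have more than $m$ vertices. Since $T$ is a forest, at most $k$ of its edges join two different blocks, so at most $k/2$ blocks are incident with four or more such edges. These edges are not heavy. By \eqref{eq:small}, each of the remaining blocks therefore contributes at least $\theta/4$ to $\partial B$, and there are at most $4M/m$ of them. Thus $k\le k/2+5M/m$, that is, $k\le10M/m$. If $B\ne\varnothing$ then $k\ge1$, which proves the last assertion.

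At most $M$ heavy edges lie inside $B$, and at most $4M/m$ have exactly one end in $B$. Now $B$ can be recovered from a set containing one vertex of each block: run a search along heavy edges in a fixed order, and record for each edge examined whether both its ends are in $B$. This takes at most $5M$ binary answers, and the bound follows.
\end{proof}

\subsection{Nearly rational ratios}

The next lemma covers the case where $\theta_m$ is small. It requires two quantities which move in opposite directions along the edge.

\begin{lemma}\label{lem:resonance}
Let $xy$ be an edge, let $m\ge1$ be an integer with $\theta_m<1$, and let $0<\delta<1/(2m)$. Let $u,v,w\in\mu_x\mathbb Z$ and $u',v',w'\in\mu_y\mathbb Z$ satisfy $0<w\le u$, $v\ge0$, and
\[
0\le u-u'\le\delta,\qquad0<w'-w\le\delta,\qquad|v-v'|\le\delta.
\]
Then $2\theta_mu\ge1$, and there are integers $p,q$ with $0\le p\le\theta_mv+\frac12$ and $1\le q\le\theta_mu+\frac12$ such that
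\[
\Bigl|\frac vu-\frac pq\Bigr|\le m\delta\Bigl(1+\frac vu\Bigr).
\]
\end{lemma}

\begin{proof}
Let $i,j$ attain the minimum defining $\theta_m$. As $\theta_m<1$ and $\mu_x,\mu_y\ge1$, both are positive. Put $\xi:=i/\mu_y$ and $\alpha:=j/\mu_x-i/\mu_y$, so that $0<\xi\le m$ and $|\alpha|\le\theta_m$. The number
\[
k_u:=ju/\mu_x-iu'/\mu_y=\alpha u+\xi(u-u')
\]
is an integer at distance at most $m\delta<\frac12$ from $\alpha u$. Define the integers $k_v$ and $k_w$ in the same way.

Suppose that $k_u=0$. Then $-m\delta\le\alpha u\le0$, and so $-m\delta\le\alpha w\le0$. Since $k_w=\alpha w-\xi(w'-w)$, we obtain $-1<k_w<0$, which is impossible. Hence $|k_u|\ge1$ and $\theta_mu\ge|\alpha|u\ge\frac12$. Finally,
\[
\Bigl|\frac vu-\frac{k_v}{k_u}\Bigr|=\frac1{|k_u|}\Bigl|(k_u-\alpha u)\frac vu-(k_v-\alpha v)\Bigr|\le m\delta\Bigl(1+\frac vu\Bigr).
\]
As $v/u\ge0$, we can take $p=|k_v|$ and $q=|k_u|$.
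\end{proof}

\section{The order of triangle-free graphs with positive LLY curvature}\label{sec:main}

Both theorems of the introduction come from the following statement.

\begin{theorem}\label{thm:cone}
Every good cone $(r,S)$ satisfies $\log|S|=O(\Delta)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:robust} assuming Theorem \ref{thm:cone}]
Let $X$ be as in Theorem \ref{thm:robust}. If $X=\varnothing$, then $(r,V(G))$ is a good cone for any vertex $r$. This proves Theorem \ref{thm:main}. Otherwise, the sets $S_r:=\{z:\dist(r,z)=\dist(X,z)\}$ with $r\in X$ cover $V(G)$. By the triangle inequality each $(r,S_r)$ is a cone. It is good, since $y\notin X$ for each of its arcs $(x,y)$.
\end{proof}

To prove Theorem \ref{thm:cone}, we pass repeatedly from a cone to a smaller one. Each passage has a gain, and we first show that the gains add up to at most $2\Delta$. We then show that the smaller cone can be chosen so that the logarithm of the order drops by at most a constant times the sum of the last three gains.

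\subsection{Chains of cones}

A cone $K'=(r',S')$ is a \emph{successor} of a good cone $K=(r,S)$ if
\[
r'\ne r,\qquad S'\subseteq S^+,\qquad r'\in I(r,z)\text{ for all }z\in S',\qquad a_K(r')\ge2c_{K'}(r').
\]
The arcs of $K'$ are then arcs of $K$, so $K'$ is good. Also $r\notin S'$, so $|S'|<|S|$.

A \emph{chain} is a sequence of good cones $K_s=(r_s,S_s)$, $0\le s\le t$, each of which is a successor of the previous one. We write $\Gamma_s,c_s,a_s$ for $\Gamma_{K_s},c_{K_s},a_{K_s}$. The \emph{gains} of the chain are
\[
g_{-1}:=0,\qquad g_0:=\Delta,\qquad g_s:=a_{s-1}(r_s)-c_s(r_s)\quad(1\le s\le t).
\]
For $0\le s\le t$ we have $0<g_s\le\Delta$ and $c_s(r_s)\le g_s$. Since $a_s(r_s)=0$, it follows that
\begin{equation}\label{eq:range}
c_s-a_s\le g_s\quad\text{on }S_s.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $K_0,\ldots,K_t$ be a chain. For all $s,s'\in\{0,\ldots,t\}$, the function $c_s-a_{s'}$ strictly decreases along the arcs of $K_t$. Moreover, $g_1+\cdots+g_t\le2\Delta$.
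\end{lemma}

\begin{proof}
The function $\dist(r_i,\cdot)-\dist(r_{i+1},\cdot)$ is constant on $S_{i+1}$. Therefore
\begin{equation}\label{eq:aligned}
\dist(r_i,z)=\dist(r_i,r_j)+\dist(r_j,z)\qquad\text{for }i\le j\text{ and }z\in S_j.
\end{equation}
We claim that $\Gamma_s(x)\subseteq N^+_{r_{s'}}(x)$ for $x\in S_t$. If $s'\le s$, this is immediate from \eqref{eq:aligned}. If $s'>s$ and $p\in\Gamma_s(x)$, then
\[
\dist(r_{s'},p)\ge\dist(r_s,p)-\dist(r_s,r_{s'})=\dist(r_{s'},x)+1,
\]
as claimed. So for each arc $(x,y)$ of $K_t$, the $r_s$-admissible pair $(\Gamma_s(x),\Gamma_s(y))$ is also $r_{s'}$-admissible, and Lemma \ref{lem:monotone} gives the first assertion.

For $s<t$, apply the first assertion to the chain $K_0,\ldots,K_s$. As $r_{s+1}\in S_s^+$, we obtain
\[
(c_s-a_0)(r_s)\ge(c_s-a_0)(r_{s+1})>(a_s-a_0)(r_{s+1})=g_{s+1}+(c_{s+1}-a_0)(r_{s+1}).
\]
The numbers $(c_s-a_0)(r_s)$ lie in $[-\Delta,\Delta]$, so summing over $s$ completes the proof.
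\end{proof}

Two consecutive cones provide the opposite quantities required by Lemma \ref{lem:resonance}, and these are of the size of the recent gains. To include the case $t=0$, we set $a_{-1}=c_{-1}:=a_0+2\Delta$.

\begin{lemma}\label{lem:uw}
Let $K_0,\ldots,K_t$ be a chain, and define $u:=c_{t-1}-a_t$ and $w:=a_{t-1}-c_t$ on $S_t$. Then the following hold.
\begin{enumerate}
\item For $x\in S_t$, the numbers $u(x)$, $w(x)$ and $a_{t-1}(x)$ belong to $\mu_x\mathbb Z$.
\item Along the arcs of $K_t$, the function $u$ does not increase and $w$ strictly increases.
\item On $S_t^+$, we have $0<w<u\le g_{t-1}+2g_t$.
\item $|S_t^+|\le(\Delta+1)^{(g_{t-1}+2g_t)^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because $\Delta=\mu_xd(x)$. If $t=0$, then $u=2\Delta$ and $w=2\Delta-(c_0-a_0)$, which gives (2) and (3). Suppose that $t\ge1$. Then (2) follows from Lemma \ref{lem:chain}, and so $w\ge w(r_t)=g_t>0$. On $S_t^+\subseteq S_{t-1}^+$, we have
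\[
u-w=(c_{t-1}-a_{t-1})+(c_t-a_t)>0.
\]
By \eqref{eq:range}, $u\le u(r_t)=c_{t-1}(r_t)\le g_{t-1}+a_{t-1}(r_t)\le g_{t-1}+2g_t$. This proves (3).

By (1) and (3), the value of $w/u$ at a vertex of $S_t^+$ is a quotient of two positive integers which are at most $g_{t-1}+2g_t$. This ratio strictly increases along a shortest path from $r_t$ to a vertex of $S_t^+$, since such a path stays in $S_t^+$. The path therefore has at most $(g_{t-1}+2g_t)^2$ vertices, and (4) follows.
\end{proof}

The main step is the following.

\begin{proposition}\label{prop:step}
Let $K_0,\ldots,K_t$ be a chain with $|S_t^+|\ge2$ and $g_{t-1}+2g_t\ge\Delta^{1/3}$. Then $K_t$ has a successor $K_{t+1}$ such that
\[
\log|S_t|\le\log|S_{t+1}|+O(g_{t-1}+g_t+g_{t+1}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cone} assuming Proposition \ref{prop:step}]
Start with $K_0=(r,S)$, which is finite by Lemma \ref{lem:core}, and apply the proposition as long as its hypotheses hold. Let $K_t$ be the last cone. Either $|S_t^+|\le1$ or $g_{t-1}+2g_t<\Delta^{1/3}$. In both cases, Lemmas \ref{lem:core} and \ref{lem:uw}(4) give $\log|S_t|=O(\Delta^{2/3}\log\Delta)$. By Lemma \ref{lem:chain},
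\[
\log|S|\le\log|S_t|+O(g_0+\cdots+g_t)=O(\Delta).\qedhere
\]
\end{proof}

For the rest of the section we fix a chain as in Proposition \ref{prop:step}, together with the functions $u,w$ of Lemma \ref{lem:uw}. We write $r=r_t$, $\Gamma=\Gamma_t$, $h=h_r$ and $\df=\df_r$.

\subsection{Routes and predictions}\label{sec:routes}

Let $z\in S_t^+\setminus\{r\}$. Starting from $x_0=r$, move from $x_i$ to any vertex $x_{i+1}$ of $A_i:=N_z^-(x_i)$, and stop at the first index $\ell$ such that
\begin{equation}\label{eq:stop}
|N_r^-(x_\ell)|\ge2|A_\ell|.
\end{equation}
This condition fails at $r$ and holds at $z$, so $1\le\ell\le2\Delta^2$. We call $(x_0,\ldots,x_\ell)$ a \emph{route} for $z$. Its vertices lie in $I(r,z)\subseteq S_t^+$, we have $A_i\subseteq\Gamma(x_i)$, and $(A_i,A_{i+1})$ is $r$-admissible on $(x_i,x_{i+1})$. Choosing each move uniformly at random shows that
\begin{equation}\label{eq:one}
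\sum_{\text{routes for }z}\ \prod_{i=0}^{\ell-1}\frac1{|A_i|}=1.
\end{equation}

Fix $z$ and a route for $z$, and put
\[
g:=-h(x_\ell,A_\ell),\qquad n:=g_{t-1}+3g_t+2g.
\]
By \eqref{eq:stop}, $0<a_t(x_\ell)\le2g$. Note that $\Delta^{1/3}\le n\le6\Delta$.

We now define sets $P_i$ with $A_i\subseteq P_i\subseteq\Gamma(x_i)$, which we regard as predictions of the sets $A_i$. Let $P_0:=\Gamma(r)$. Given $P_i$ with $i<\ell$, let
\begin{equation}\label{eq:Q}
Q_i:=\{q\in\Gamma(x_{i+1}):N(q)\cap N(x_i)\subseteq P_i\}.
\end{equation}
Then $A_{i+1}\subseteq Q_i$, and $(P_i,Q_i)$ is $r$-admissible on $(x_i,x_{i+1})$. Set
\[
\delta_i:=\df(A_i,A_{i+1})+\df(P_i,Q_i)+\bigl(u(x_i)-u(x_{i+1})\bigr)+\bigl(w(x_{i+1})-w(x_i)\bigr).
\]
The four terms are nonnegative, and $\delta_i>0$. We say that step $i$ is \emph{bad} if $i<\ell-1$ and
\begin{equation}\label{eq:bad}
\delta_i<|P_i\setminus A_i|/|A_i|.
\end{equation}
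We say that step $i$ is \emph{corrected} if it is bad or if $i=\ell-1$. We let $P_{i+1}:=A_{i+1}$ if step $i$ is corrected, and $P_{i+1}:=Q_i$ otherwise. Finally, we put $\beta_i:=\mu_{x_i}|P_i\setminus A_i|$. At a bad step, $\beta_i\ge1$.

\medskip

By Lemma \ref{lem:monotone} and \eqref{eq:range}, the sequences $h(x_i,A_i)$ and $h(x_i,P_i)$ are strictly decreasing and lie in $[-g,g_t]$. Together with Lemma \ref{lem:uw}(3), this gives
\begin{equation}\label{eq:sumdelta}
\sum_{i=0}^{\ell-1}\delta_i\le4n.
\end{equation}

We need one more monotone quantity. For $Y\subseteq\Gamma(x_i)$, let
\[
v_i(Y):=a_{t-1}(x_i)-\mu_{x_i}|Y|=w(x_i)+(c_t-a_t)(x_i)-h(x_i,Y).
\]
If $t=0$, this is $2\Delta-h(x_i,Y)$. If $t\ge1$, it is $-h_{r_{t-1}}(x_i,Y)$, and the pairs $(A_i,A_{i+1})$ and $(P_i,Q_i)$ are $r_{t-1}$-admissible by \eqref{eq:aligned}. In both cases Lemma \ref{lem:monotone} shows that $v_{i+1}(A_{i+1})>v_i(A_i)$ and $v_{i+1}(P_{i+1})\ge v_{i+1}(Q_i)>v_i(P_i)$. Since $c_t-a_t$ is at most $g_t$ and decreases along the route, we also have
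\begin{equation}\label{eq:v}
0<w(x_i)\le v_i(P_i)\le n,\qquad0<v_{i+1}(Q_i)-v_i(P_i)\le\delta_i.
\end{equation}

To each bad step $i$ we associate the two real intervals
\[
J_i:=\bigl[h(x_i,A_i),\,h(x_i,P_i)\bigr],\qquad J_i':=\Bigl[\frac{v_i(P_i)}{u(x_i)},\,\frac{v_i(A_i)}{u(x_i)}\Bigr].
\]
Their lengths are $\beta_i$ and $\beta_i/u(x_i)\ge\beta_i/n$, respectively.

\begin{lemma}\label{lem:disjoint}
The intervals $J_i$ are pairwise disjoint, and so are the intervals $J_i'$. In particular, the sum of $\beta_i$ over the bad steps is at most $n$.
\end{lemma}

\begin{proof}
Let $i<j$ be bad steps. As $P_{i+1}=A_{i+1}$, we have
\[
h(x_j,P_j)\le h(x_{i+1},A_{i+1})<h(x_i,A_i),\qquad v_j(P_j)\ge v_{i+1}(A_{i+1})>v_i(A_i)>0.
\]
Since also $0<u(x_j)\le u(x_i)$, both families are disjoint. The last assertion holds because $J_i\subseteq[-g,g_t]$.
\end{proof}

\subsection{The cost of the corrections}

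Let $(P,Q)$ be $r$-admissible on an arc of $K_t$. We associate with it the following \emph{lists} of subsets of $Q$, indexed by integers $1\le M\le3\Delta$ and $1\le m\le\Delta$:
\[
\mathcal E(M):=\{A'\subseteq Q:|Q\setminus A'|\le M\},\qquad\mathcal E(M,m):=\{A':(A,A')\in\mathcal F(M,m)\text{ for some }A\}.
\]
There are at most $5\Delta^2$ lists. They depend on the arc and on $(P,Q)$, but not on $z$.

We keep the vertex $z$ and the route of Section \ref{sec:routes}. For a corrected step $i$, let $L_i$ be the smallest size of a list of $(P_i,Q_i)$ which contains $A_{i+1}$. The \emph{cost} of the step is $\log(20\Delta^5L_i)$.

\begin{proposition}\label{prop:cost}
The total cost of the corrected steps is $O(n)$.
\end{proposition}

\begin{proof}
For the last step, we have
\[
|Q_{\ell-1}|\le\mu_{x_\ell}|Q_{\ell-1}|=h(x_\ell,Q_{\ell-1})+a_t(x_\ell)\le g_t+2g\le n.
\]
So $L_{\ell-1}\le2^n$. As $\Delta\le n^3$, this step has cost $O(n)$.

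Now consider a bad step $i$. We write $x,y,A,A',P,Q,\beta,\delta$ for $x_i,x_{i+1},A_i,A_{i+1},P_i,Q_i,\beta_i,\delta_i$, and we put
\[
R:=\max\{n,\mu_x|P|\},\qquad\lambda:=R/\beta\ge1.
\]
The \emph{level} of the step is the number $m\in\{1,2,4,\ldots\}$ such that $m^9\le\lambda<(2m)^9$. Since $\lambda\le R\le6\Delta$, we have $m\le\Delta$. By Lemma \ref{lem:monotone}, $|Q|\le2R$ and $|P|+|Q|\le3R$. By \eqref{eq:bad}, $\delta<\beta$, and so
\begin{equation}\label{eq:2beta}
|Q\setminus A'|\le\mu_y|Q\setminus A'|=\beta+\df(A,A')-\df(P,Q)\le2\beta.
\end{equation}
Thus $A'\in\mathcal E(\lfloor2\beta\rfloor)$, and \eqref{eq:binom} gives $\log L_i\le2\beta\log(e\lambda)$. Moreover $\log\Delta\le3\log(\beta\lambda)\le3\beta\log(e\lambda)$. We conclude that
\begin{equation}\label{eq:naive}
\text{a bad step of level $m$ has cost }O(\beta\log(2m)).
\end{equation}

By Lemma \ref{lem:disjoint}, the bad steps of level $1$ or $2$ have total cost $O(n)$. We divide the bad steps of level $m\ge4$ into three cases. In the second case we remove the logarithm from \eqref{eq:naive}. In the other two we show that the steps concerned are rare.

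\medskip
\noindent\textbf{Case 1: $\mu_x|A|\le R/m$.}

\smallskip
\noindent Here $\mu_x|P|=\mu_x|A|+\beta<R$, and so $R=n$. Since \eqref{eq:stop} fails at $x$, we have $a_t(x)<2\mu_x|A|$, which gives $|h(x,A)|\le\mu_x|A|\le n/m$. As $\beta\le n/m$, the interval $J_i$ is contained in $[-n/m,2n/m]$. By Lemma \ref{lem:disjoint}, the sum of $\beta_i$ over the steps of level $m$ in this case is at most $3n/m$.

\medskip
In the remaining two cases $\mu_x|A|>R/m$, and \eqref{eq:bad} yields
\begin{equation}\label{eq:flat}
\delta<\frac\beta{\mu_x|A|}<\frac{m\beta}R\le m^{-8}.
\end{equation}

\medskip
\noindent\textbf{Case 2: $\mu_x|A|>R/m$ and $\theta_m(x,y)\ge m^2/R$.}

\smallskip
\noindent Let $M:=\lfloor3\beta\rfloor\ge\beta$. By \eqref{eq:flat} we have $\delta\le M\theta_m/m$, and by \eqref{eq:2beta} we have $|P\setminus A|+|Q\setminus A'|\le M$. Hence $(A,A')\in\mathcal F(M,m)$. Lemma \ref{lem:count} and \eqref{eq:binom}, applied with $k=30\beta/m\le3R$, give
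\[
\log L_i\le15\beta\log2+\frac{30\beta}m\log\frac{e\lambda m}{10}=O(\beta),
\]
because $\lambda<(2m)^9$. Since $A\ne P$, Lemma \ref{lem:count} also gives $m\le30\beta$. Then $\Delta^{1/3}\le\beta\lambda\le\beta(60\beta)^9$, so that $\log\Delta=O(\beta)$. The step therefore has cost $O(\beta)$. By Lemma \ref{lem:disjoint}, the steps in this case have total cost $O(n)$, over all levels together.

\medskip
\noindent\textbf{Case 3: $\mu_x|A|>R/m$ and $\theta_m(x,y)<m^2/R$.}

\smallskip
\noindent As $R\ge m^9$, we have $\theta_m<1$. By Lemma \ref{lem:uw}, \eqref{eq:v} and \eqref{eq:flat}, we may apply Lemma \ref{lem:resonance} to $u(x)$, $v_i(P)$, $w(x)$ and $u(y)$, $v_{i+1}(Q)$, $w(y)$. Recall that $u(x)$ and $v_i(P)$ are at most $n\le R$. We obtain $1/u(x)\le2m^2/R$, as well as integers $0\le p\le m^2$ and $1\le q\le m^2$ such that
\[
\Bigl|\frac{v_i(P)}{u(x)}-\frac pq\Bigr|\le m^{-7}(1+2m^2)\le3m^{-5}.
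\]
The length of $J_i'$ is $\beta/u(x)\le2m^2/\lambda\le m^{-5}$. So $J_i'$ lies within distance $4m^{-5}$ of one of at most $2m^4$ fractions, that is, in a set of measure at most $16/m$ which depends only on $m$. The intervals $J_i'$ are disjoint and have length at least $\beta_i/n$. Hence the sum of $\beta_i$ over the steps of level $m$ in this case is at most $16n/m$.

\medskip
By \eqref{eq:naive}, the steps in Cases 1 and 3 have total cost
\[
O\Bigl(\sum_{m\in\{4,8,16,\ldots\}}\frac{n\log(2m)}m\Bigr)=O(n).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}

The idea is to compare the random route towards $z$ with a random experiment which does not involve $z$. The experiment follows the predictions, and guesses the corrections. By Proposition \ref{prop:cost}, it reproduces any given route with a loss of only $e^{O(n)}$. Averaging then gives one outcome which is shared by many vertices $z$, and these vertices form the next cone.

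\begin{proof}[Proof of Proposition \ref{prop:step}]
Given $z$ and a route for $z$, the \emph{transcript} $\tau$ consists of the path $(x_0,\ldots,x_\ell)$, the set of corrected steps, and the sets $P_0,\ldots,P_\ell$. Since $P_\ell=A_\ell$, the transcript determines $g$ and $n$. We write $n=n(\tau)$.

Consider the following experiment. It starts at the vertex $r$ with the set $P_0=\Gamma(r)$, and repeats these three operations.
\begin{enumerate}
\item Choose $j\in\{1,\ldots,2\Delta^2\}$ uniformly, and make $j$ steps. In each step, move to a uniformly chosen element of the current set, and replace this set according to \eqref{eq:Q}.
\item Declare the last of these steps corrected. Choose one of its lists uniformly, and replace the current set by a uniformly chosen member of this list.
\item Stop with probability $1/2$.
\end{enumerate}
The experiment is aborted if it has to choose from an empty set. Let $\pi(\tau)$ be the probability that it stops having produced exactly the transcript $\tau$. Then $\sum_\tau\pi(\tau)\le1$.

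If $\tau$ is the transcript of a route for $z$, then
\[
\pi(\tau)\ge\prod_{i=0}^{\ell-1}\frac1{|P_i|}\ \prod_{i\text{ corrected}}\frac1{2\Delta^2\cdot5\Delta^2\cdot L_i\cdot2}.
\]
At a step which is not corrected, \eqref{eq:bad} fails, and so $|P_i|/|A_i|\le1+\delta_i$. At a corrected step, $|P_i|/|A_i|\le\Delta$. By \eqref{eq:sumdelta} and Proposition \ref{prop:cost}, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:compare}
\prod_{i=0}^{\ell-1}\frac1{|A_i|}\le\pi(\tau)\,e^{4n(\tau)}\prod_{i\text{ corrected}}20\Delta^5L_i\le\pi(\tau)\,e^{C_0n(\tau)}.
\end{equation}

Let $Z_\tau$ be the set of vertices $z\in S_t^+\setminus\{r\}$ which have a route with transcript $\tau$. Different routes for the same vertex have different transcripts. Summing \eqref{eq:one} over $z$ and using \eqref{eq:compare}, we obtain
\[
|S_t^+|-1\le\sum_\tau\pi(\tau)\,e^{C_0n(\tau)}|Z_\tau|,
\]
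where the sum is over the transcripts with $Z_\tau\ne\varnothing$. So one of them satisfies $e^{C_0n(\tau)}|Z_\tau|\ge|S_t^+|-1$. Fix such a transcript, and let
\[
r_{t+1}:=x_\ell,\qquad S_{t+1}:=\bigcup_{z\in Z_\tau}I(x_\ell,z).
\]

The pair $K_{t+1}=(r_{t+1},S_{t+1})$ is a cone, and $x_\ell\ne r$. For $z\in Z_\tau$ we have $x_\ell\in I(r,z)\subseteq S_t^+$. It follows that $S_{t+1}\subseteq S_t^+$, and that $x_\ell\in I(r,z')$ for every $z'\in S_{t+1}$. Every $z\in Z_\tau$ satisfies $N_z^-(x_\ell)=P_\ell$, and hence $\Gamma_{t+1}(x_\ell)=P_\ell$. By \eqref{eq:stop}, $K_{t+1}$ is a successor of $K_t$, and its gain is $g_{t+1}=g$.

Finally, Lemma \ref{lem:core} and the assumption $|S_t^+|\ge2$ give
\[
|S_t|\le6\Delta^3\bigl(|S_t^+|-1\bigr)\le6\Delta^3e^{C_0n(\tau)}|S_{t+1}|.
\]
Since $\Delta^{1/3}\le n(\tau)=g_{t-1}+3g_t+2g_{t+1}$, taking logarithms completes the proof.
\end{proof}

\begin{thebibliography}{GLLY23}

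\bibitem[BC26]{BC}
S.~Bai and H.~Cheng.
Graphs with nonnegative Ollivier--Ricci curvature and finitely many triangles are volume doubling.
arXiv:2612.20944, 2026.

\bibitem[BCH26]{BCH}
S.~Bai, H.~Cheng, and B.~Hua.
Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth.
arXiv:2612.08697, 2026.

\bibitem[BLS26]{BLS}
S.~Bai, X.~Liu, and Z.-X.~Song.
Positively Lin--Lu--Yau curved graphs with no $K_{2,t}$ minor.
arXiv:2610.05519, 2026.

\bibitem[DLZ26]{DLZ}
Y.~Ding, S.~Liu, and C.~Zhou.
A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature.
arXiv:2612.15157, 2026.

\bibitem[ES26]{ES}
L.~Esperet and J.~Semaan.
Positive Lin--Lu--Yau curvature, planar graphs, and forbidden minors.
arXiv:2610.10307, 2026.

\bibitem[GLLY23]{GLLY}
E.~G.~K.~M.~Gamlath, X.~Liu, L.~Lu, and X.~Yuan.
A tight bound on $\{C_3,C_5\}$-free connected graphs with positive Lin--Lu--Yau Ricci curvature.
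arXiv:2312.16593, 2023.

\bibitem[LLY11]{LLY}
Y.~Lin, L.~Lu, and S.-T.~Yau.
Ricci curvature of graphs.
\emph{Tohoku Math. J.}, 63:605--627, 2011.

\bibitem[Lu26]{Lu}
L.~Lu.
Topological clique exclusion in positively curved graphs.
arXiv:2611.33694, 2026.

\bibitem[LW20]{LuWang}
L.~Lu and Z.~Wang.
On the size of planar graphs with positive Lin--Lu--Yau Ricci curvature.
arXiv:2010.03716, 2020.

\bibitem[MW19]{MW}
F.~M\"unch and R.~K.~Wojciechowski.
Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds.
\emph{Adv. Math.}, 356:106759, 2019.

\bibitem[Oll09]{Ollivier}
Y.~Ollivier.
Ricci curvature of Markov chains on metric spaces.
\emph{J. Funct. Anal.}, 256:810--864, 2009.

\bibitem[Sha26]{Sharp}
A sharp volume estimate for triangle-free graphs with positive Lin--Lu--Yau curvature.
Preprint, arXiv:2612.21005, 2026.

\bibitem[Son26]{Song}
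Z.-X.~Song.
On the maximum degree and order of $K_t$-minor-free graphs with positive Lin--Lu--Yau curvature.
arXiv:2610.08706, 2026.

\bibitem[Zha26]{Zhao}
S.~Zhao.
Sharp growth exponents for graphs with nonnegative Lin--Lu--Yau curvature.
arXiv:2612.33406, 2026.

\end{thebibliography}

\end{document}
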